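\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal stochastic Runge--Kutta methods for invariant measure sampling: null noise and sharp order barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exotic B-series produce the order conditions for sampling the invariant measure of the overdamped Langevin equation. We solve these conditions at every order and at optimal cost. A stochastic Runge--Kutta method with $s$ stages and complex coefficients has order at most $2s$, and this order is attained by an explicit method whose $s$ force evaluations can be done in parallel. Its stages are driven by a complex Gaussian vector with zero covariance, which reduces all order conditions to those of a quadrature formula. We turn the method into an ergodic Markov chain on $\R^d$ of the same order, for potentials that need not be convex. For real coefficients, we prove that the maximal order of an explicit method with $k$ sequential rounds of force evaluations is exactly $2k$.
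\end{abstract}

\section{Introduction}

Order conditions are derived in order to learn what accuracy can be bought with a given number of function evaluations. For ODEs, Butcher showed that $s$ stages allow order $2s$, which is reached by the implicit Gauss methods \cite{Butcher64}. An explicit method of order $p$ needs at least $p$ evaluations made one after the other, however many are made in parallel \cite{IserlesNorsett}.

We study the same question for the sampling of the Gibbs density $\rho\propto e^{-V}$ by discretizations of
\begin{equation}\label{eq:sde}
dX=f(X)\,dt+\sqrt2\,dW,\qquad f=-\nabla V .
\end{equation}
Abdulle, Vilmart and Zygalakis \cite{AVZ} gave a criterion for order $p$ with respect to the invariant measure. They reached any order by modifying the drift with terms that contain derivatives of $f$. Laurent and Vilmart \cite{LV} introduced exotic aromatic B-series and obtained the conditions for Runge--Kutta methods up to order three. Bronasco \cite{Bronasco} gave an algorithm that generates conditions of any order and proved that they are multiplicative, which leaves $9$ of the $13$ conditions for order three. The modified drift was later expressed as an exotic B-series at all orders \cite{BL}.

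The cheapest methods that came out of this line of work have low order. The method of Leimkuhler and Matthews \cite{LM}, which can be read as a postprocessed method \cite{Vilmart}, has order two with one force evaluation. Its recent extensions to variable diffusion \cite{BLPV} and to manifolds \cite{BM} also have order two. High order can be reached through unadjusted Hamiltonian Monte Carlo (see \cite{BRSS}), by integrating Newton's equation over a time $\sqrt{2h}$, but order $p$ then calls for a Nystr\"om method of order about $2p$. To our knowledge, the highest order compatible with a given number of force evaluations was not known.

In Section \ref{sec:null}, we consider the explicit methods
\begin{equation}\label{eq:intro}
X_{n+1}=X_n+h\sum_{j=1}^s b_jf(X_n+\theta_j\nu_n)+\sqrt{2h}\,\xi_n^{(1)},\qquad \nu_n=\sqrt{h/2}\,\big(\xi_n^{(1)}+\ii\,\xi_n^{(2)}\big),
\end{equation}
where $\xi_n^{(1)},\xi_n^{(2)}$ are independent standard Gaussian vectors. Since $\E[\nu_n\nu_n^T]=0$, almost all exotic forests have coefficient zero. The order of \eqref{eq:intro} turns out to be the order of the quadrature formula $(b_j,\theta_j)$ on $[0,1]$. For example, $b_1=b_2=\frac12$ and $\theta_{1,2}=\frac12\mp\frac{\sqrt3}{6}$ give order four with two force evaluations. No method does better.

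\medskip
\noindent\textbf{Theorem \ref{thm:stages}.}
\textit{The maximal order for the invariant measure of an $s$-stage stochastic Runge--Kutta method with complex coefficients, implicit or not, is $2s$. It is attained by the explicit method \eqref{eq:intro} with the Gauss--Legendre nodes and weights.}
\medskip

The iterates of \eqref{eq:intro} are complex, and the order in Theorem \ref{thm:stages} is defined by the order conditions. In Section \ref{sec:chain}, we absorb the imaginary part of each step into the law of the noise, without further force evaluations.

\medskip
\noindent\textbf{Theorem \ref{thm:chain}.}
\textit{Under Assumption \ref{ass} and for small $h$, Algorithm 1 defines an ergodic Markov chain on $\R^d$ whose invariant law $\mu^h$ satisfies $\int\phi\,d\mu^h=\int\phi\rho\,dx+O(h^{2s})$ for all $\phi\in C_P^\infty$.}
\medskip

One step uses a single parallel round of force evaluations. There are $s$ of them, at complex points, if $f$ is holomorphic with bounded derivative in a tube around $\R^d$. There are $s(4s+1)$ of them, at real points, if $f$ is only smooth. A Runge--Kutta method with real coefficients cannot work in one round, and in Section \ref{sec:real} we find exactly how many rounds it needs.

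\medskip
\noindent\textbf{Theorem \ref{thm:depth}.}
\textit{The maximal order for the invariant measure of an explicit stochastic Runge--Kutta method with real coefficients and depth $k$ is $2k$.}
\medskip

Section \ref{sec:manifold} extends the solution of the order conditions to manifolds and to variable diffusion. We do not determine the least number of \emph{stages} of a real method of order $p$; our real methods of optimal depth have very many stages. Methods with a postprocessor or a Metropolis step lie outside the class to which our barriers apply. We do not track how the error constants depend on $d$.

Several ingredients have a history. Complex coefficients overcome the order barrier of splitting methods for parabolic equations \cite{CCDV,HO}, and it is remarked in \cite{ASS} that they had not been tried for SDEs. Imaginary Gaussian noise is used in statistics to cancel real noise \cite{Stefanski}. The sum in \eqref{eq:intro} is a quadrature of the average vector field of \cite{QM}, here taken along a random complex segment. The realization of elementary differentials by stages in Lemma \ref{lem:realize} adapts an idea of Butcher \cite{Butcher72}.

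\section{Fundamentals}\label{sec:fund}

Let $C_P^\infty$ be the space of smooth functions on $\R^d$ all of whose derivatives grow at most polynomially. We write $\LL\phi=f\cdot\nabla\phi+\nabla^2\!:\!I\,\phi=f\cdot\nabla\phi+\sum_a\partial_a^2\phi$ for the generator of \eqref{eq:sde}. The letter $\Delta$ is reserved for the increment $X_1-X_0$. Dot products of complex vectors are bilinear.

\begin{assumption}\label{ass}
The potential $V$ is in $C_P^\infty$, the force $f=-\nabla V$ is globally Lipschitz, and $x\cdot f(x)\le -c|x|^2+C$ for some $c,C>0$.
\end{assumption}

\subsection{Methods and their order}

\begin{definition}\label{def:srk}
Let $\xi^{(1)},\dots,\xi^{(l)}$ be independent standard Gaussian vectors in $\R^d$. One step of a stochastic Runge--Kutta (sRK) method with coefficients $a_{ij},b_i,d_i^{(m)}\in\C$, started at $X_0=x$, is
\begin{align*}
Y_i&=x+h\sum_{j=1}^sa_{ij}f(Y_j)+\sqrt{2h}\sum_{m=1}^ld_i^{(m)}\xi^{(m)},\qquad i=1,\dots,s,\\
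X_1&=x+h\sum_{i=1}^sb_if(Y_i)+\sqrt{2h}\,\xi^{(1)} .
\end{align*}
The method is \emph{real} if its coefficients are real. It is \emph{explicit of depth $k$} if the stages can be split into rounds $1,\dots,k$ so that $a_{ij}=0$ unless $j$ belongs to an earlier round than $i$.
\end{definition}

This is the class of \cite{LV,Bronasco}, with complex coefficients allowed and $l$ arbitrary. Taylor expansion at $x$ turns $\phi(X_1)$ into a formal series in $\sqrt h$. Its coefficients are polynomials in the $\xi^{(m)}$ and in the derivatives of $f$ and $\phi$ at $x$, so they make sense for complex methods too. Taking expectations term by term removes the odd powers of $\sqrt h$ and gives
\[
\E\,\phi(X_1)=\phi(x)+h\A_1\phi(x)+h^2\A_2\phi(x)+\cdots .
\]

\begin{definition}\label{def:order}
An sRK method has \emph{order $p$ for the invariant measure} if $\A_1=\LL$ and, for every $d$, every $V$ satisfying Assumption \ref{ass} and every $\phi\in C_P^\infty$,
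\begin{equation}\label{eq:oc}
\int_{\R^d}\A_j\phi\;\rho\,dx=0,\qquad j=1,\dots,p .
\end{equation}
\end{definition}

For real schemes this is the usual notion of order. The next statement is essentially the criterion of \cite{AVZ}. We prove the version that we need.

\begin{proposition}\label{prop:ergodic}
Let $V$ satisfy Assumption \ref{ass}. Let $X_1=x+\Delta$ be a scheme with values in $\R^d$ that has the following properties for small $h$, with constants independent of $h$ and $x$.
\begin{enumerate}
\item[(i)] The transition density exists and is positive and jointly continuous.
\item[(ii)] $\Delta=hf(x)+\sqrt h\,\eta+h^{3/2}r$, where $\E\eta=0$, $\|\eta\|_{L^m}\le C_m$ and $\|r\|_{L^m}\le C_m(1+|x|)$ for all $m$.
\item[(iii)] For each $\phi\in C_P^\infty$ there is $m$ with $\E\phi(X_1)=\phi+\sum_{j=1}^ph^j\A_j\phi+O(h^{p+1}(1+|x|)^m)$. Here $\A_1=\LL$, and the $\A_j$ are differential operators with coefficients in $C_P^\infty$.
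\end{enumerate}
Then, for small $h$, the chain has a unique invariant law $\mu^h$. For each $\phi\in C_P^\infty$ and small $h$, the time averages of $\phi$ converge almost surely to $\int\phi\,d\mu^h$, from every starting point. Moreover, $\int\phi\,d\mu^h=\int\phi\rho\,dx+O(h^p)$ for all $\phi\in C_P^\infty$ if and only if \eqref{eq:oc} holds.
\end{proposition}

\begin{proof}
We take expectations in
\[
|x+\Delta|^{2m}\le|x|^{2m}+2m|x|^{2m-2}x\cdot\Delta+C\big(|x|^{2m-2}|\Delta|^2+|\Delta|^{2m}\big).
\]
By (ii) and Assumption \ref{ass}, $\E|X_1|^{2m}\le(1-ch)|x|^{2m}+C_m'h$ for $h\le h_m$. By (i), compact sets are small sets. Hence the chain is positive Harris recurrent, the law of large numbers holds, and $\int|x|^{2m}d\mu^h\le C_m'/c$ \cite[Chapters 14, 15, 17]{MT}. Invariance and (iii) now give
\begin{equation}\label{eq:stat}
\sum_{j=1}^ph^{j-1}\int\A_j\psi\,d\mu^h=O(h^p),\qquad\psi\in C_P^\infty .
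\end{equation}

Assume \eqref{eq:oc}. We show by induction on $q\le p$ that $\int\phi\,d\mu^h=\int\phi\rho\,dx+O(h^q)$ for all $\phi\in C_P^\infty$. For $q=0$ this is the moment bound. If it holds for some $q<p$, then $\int\A_j\psi\,d\mu^h=O(h^q)$, and \eqref{eq:stat} gives $\int\LL\psi\,d\mu^h=O(h^{q+1})$. It remains to choose $\psi\in C_P^\infty$ with $\LL\psi=\phi-\int\phi\rho\,dx$. Under Assumption \ref{ass}, a solution of polynomial growth exists by \cite{PV}, and its derivatives grow polynomially by interior elliptic estimates; see also \cite{Kopec}.

Conversely, if the error is $O(h^p)$, we may replace $d\mu^h$ by $\rho\,dx$ in \eqref{eq:stat}. The left side becomes a polynomial in $h$ of degree less than $p$, which must vanish.
\end{proof}

A real sRK method with $\sum_ib_i=1$ satisfies (i)--(iii). Indeed, for small $h$ the stages exist and satisfy $|Y_i-x|\le C(h(1+|x|)+\sqrt h\sum_m|\xi^{(m)}|)$. This gives (ii) and, with Taylor's formula, (iii). The map $\xi^{(1)}\mapsto X_1$ has derivative $\sqrt{2h}(I+O(h))$ uniformly, so it is a diffeomorphism, which gives (i).

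\subsection{Grafted trees and the cumulant series}\label{sec:trees}

A \emph{grafted tree} \cite{LV,Bronasco} is a rooted tree with black vertices, except that leaves may be crosses. Each cross carries a colour $m$, which names a Gaussian vector. A tree consisting of one cross is called \emph{bare}. We set
\[
F(\times_m)=\sqrt{2h}\,\xi^{(m)},\qquad F([\tau_1,\dots,\tau_n])=hf^{(n)}(x)\big(F(\tau_1),\dots,F(\tau_n)\big),
\]
where $[\tau_1,\dots,\tau_n]$ has a black root with subtrees $\tau_1,\dots,\tau_n$. The \emph{size} $|\tau|$ is the number of black vertices plus half the number of crosses. The \emph{height} is the largest number of black vertices on a path starting at the root.

The increment of an sRK method is a formal series $\Delta=\sum_\tau c_\tau F(\tau)$. Its \emph{cumulant series} is
\[
K=\log\E\,e^{\lambda\cdot\Delta},
\]
a series in $h$ whose coefficients are polynomials in $\lambda$. Replacing $\lambda^\alpha$ by $\partial^\alpha\phi$ in $e^K$ gives $\E\phi(X_1)$. Therefore $K$ modulo $h^{p+1}$ determines $\A_1,\dots,\A_p$.

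By the Isserlis theorem, the joint cumulant of $\lambda\cdot F(\tau_1),\dots,\lambda\cdot F(\tau_n)$ is a sum over those pairings of crosses of equal colour that link the $n$ trees into one component. The pairs are the \emph{lianas}, and the resulting objects are the connected exotic forests.

Since $f$ is a gradient, such a forest is conveniently drawn as a multigraph $\Gamma$. Its vertices are the black vertices and one marked vertex $*$, which is regarded as the parent of all roots. Each black vertex is joined to its parent, and each liana becomes an edge between the parents of its two crosses. The number $|\Gamma|$ of edges is the total size of the forest. Let $[\Gamma]$ be $h^{|\Gamma|}$ times the contraction, along the edges, of the tensors $V^{(\deg v)}(x)$ at the black vertices $v$ and $\lambda^{\otimes\deg *}$ at $*$. Then
\begin{equation}\label{eq:cumulant}
K=\sum_{n\ge1}\frac1{n!}\sum_{\tau_1,\dots,\tau_n}c_{\tau_1}\cdots c_{\tau_n}\sum_{\text{connected pairings}}(-1)^{\#\text{black vertices}}\,2^{\#\text{lianas}}\,[\Gamma].
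\end{equation}

\section{Null noise methods and the barrier $2s$}\label{sec:null}

\subsection{Null pairs}

\begin{definition}
A \emph{null pair} consists of two vectors $\nu,\mu$, each equal to $\sqrt h$ times a fixed complex linear combination of independent standard Gaussian vectors, such that
\[
\E[\nu\nu^T]=\E[\mu\mu^T]=0,\qquad\E[\nu\mu^T]=hI .
\]
\end{definition}

The vector $\nu$ of \eqref{eq:intro} and $\mu=\bar\nu$ form a null pair, with $\nu+\mu=\sqrt{2h}\,\xi^{(1)}$. For every null pair, the Isserlis theorem gives $\E[\nu^\alpha\mu^\beta]=\delta_{\alpha\beta}\,\alpha!\,h^{|\alpha|}$. Thus, for a formal power series $g$,
\begin{equation}\label{eq:wick}
\E[g(\nu)\mu^\alpha]=h^{|\alpha|}\partial^\alpha g(0),\qquad\E[g(\nu)e^{\lambda\cdot\mu}]=g(h\lambda).
\end{equation}
Although $\nu$ has size $\sqrt h$, each factor $\nu$ costs a full power of $h$ in an expectation. This is the source of the factor two in the order.

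\begin{lemma}\label{lem:shift}
Let $Q(\nu)$ be a vector of formal power series and let $\Phi(\nu,\mu)$ be a formal power series. Then
\[
\E\,\Phi\big(\nu,\mu+hQ(\nu)\big)=\E\big[e^{\nu\cdot Q(\nu)}\Phi(\nu,\mu)\big].
\]
\end{lemma}

\begin{proof}
For $\Phi=g(\nu)e^{\lambda\cdot\mu}$, both sides equal $g(h\lambda)e^{h\lambda\cdot Q(h\lambda)}$ by \eqref{eq:wick}. Comparing the coefficients of $\lambda^\beta$ proves the identity for $\Phi=g(\nu)\mu^\beta$, and the general case follows by linearity.
\end{proof}

\subsection{Solution of the order conditions}

A quadrature formula $(b_j,\theta_j)_{j=1}^s$ has order $p$ if $\sum_jb_j\theta_j^{m-1}=1/m$ for $m=1,\dots,p$. The associated \emph{null noise method} is
\begin{equation}\label{eq:null}
X_1=x+\nu+\mu+hQ(\nu),\qquad Q(\nu)=\sum_{j=1}^sb_jf(x+\theta_j\nu).
\end{equation}
Its weak expansion does not depend on the choice of the null pair. With $\mu=\bar\nu$ it is \eqref{eq:intro}, that is, the sRK method of depth one with
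\[
a_{ij}=0,\qquad d_j^{(1)}=\theta_j/2,\qquad d_j^{(2)}=\ii\theta_j/2 .
\]

\begin{theorem}\label{thm:null}
Let the quadrature formula have order $p\ge1$. Then the cumulant series of \eqref{eq:null} equals
\begin{equation}\label{eq:Kstar}
K^\star=h\,\lambda\cdot\lambda+V(x)-V(x+h\lambda)
\end{equation}
modulo $h^{p+1}$, and $\A_j=\A_j^\star$ for $j\le p$, where
\begin{equation}\label{eq:Astar}
\A_j^\star\phi=\frac1\rho\sum_{|\alpha|=j}\frac1{\alpha!}\,\partial^\alpha\big(\rho\,\partial^\alpha\phi\big).
\end{equation}
In particular, the method has order $p$ for the invariant measure. The next operator is
\begin{equation}\label{eq:error}
\A_{p+1}\phi=\A_{p+1}^\star\phi+\varepsilon_p\sum_{|\alpha|=p+1}\frac{\partial^\alpha V\,\partial^\alpha\phi}{\alpha!},\qquad\varepsilon_p=1-(p+1)\sum_jb_j\theta_j^p .
\end{equation}
\end{theorem}

\begin{proof}
Since $f=-\nabla V$, we have the identity of power series in $w$
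\begin{equation}\label{eq:quad}
\begin{aligned}
w\cdot Q(w)&=-\sum_{m\ge1}\frac{\sum_jb_j\theta_j^{m-1}}{(m-1)!}V^{(m)}(x)(w,\dots,w)\\
&=V(x)-V(x+w)+\varepsilon_p\sum_{|\alpha|=p+1}\frac{\partial^\alpha V(x)}{\alpha!}w^\alpha+O(w^{p+2}).
\end{aligned}
\end{equation}
By \eqref{eq:wick}, $\E\,e^{\lambda\cdot\Delta}=\exp(h\,\lambda\cdot\lambda+h\lambda\cdot Q(h\lambda))$, which proves the first claim.

By Lemma \ref{lem:shift}, $\E\phi(X_1)=\E[e^{\nu\cdot Q(\nu)}\phi(x+\nu+\mu)]$. We expand in $\mu$ and use \eqref{eq:wick} again. This gives, for every $j$,
\[
\A_j\phi(x)=\sum_{|\alpha|=j}\frac1{\alpha!}\,\partial_w^\alpha\Big[e^{w\cdot Q(w)}\,(\partial^\alpha\phi)(x+w)\Big]_{w=0}.
\]
By \eqref{eq:quad}, $e^{w\cdot Q(w)}$ agrees with $\rho(x+w)/\rho(x)$ up to degree $p$. In degree $p+1$ they differ by the term with $\varepsilon_p$. This proves \eqref{eq:Astar} and \eqref{eq:error}. Finally, $\A_1^\star=\LL$, and $\rho\,\A_j^\star\phi$ is a sum of derivatives of rapidly decreasing functions, so its integral is zero.
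\end{proof}

\begin{remark}
The operators $\A_j^\star$ are symmetric in $L^2(\rho)$, so the method also satisfies detailed balance to order $p$. If $V$ is a polynomial of degree at most $p$, or if $Q(\nu)$ is replaced by $\int_0^1f(x+\theta\nu)\,d\theta$, then $\A_j=\A_j^\star$ for all $j$.
\end{remark}

\begin{remark}
In terms of exotic forests, trees of height above one do not occur, and a liana between two black vertices, or from a black vertex to itself, has weight zero. Let $B_m$ be the graph with one black vertex joined to $*$ by $m$ edges. Apart from the loop at $*$, only these graphs survive, and
\begin{equation}\label{eq:Kgraphs}
K^\star=h\,\lambda\cdot\lambda-\sum_{m\ge1}\frac{[B_m]}{m!}.
\end{equation}
The multiplicative property of \cite{Bronasco} removes the conditions attached to products of forests. Null noise leaves one condition per order. We also note a link with Tweedie's formula \cite{Efron}: if $\rho$ is the convolution of some law with $\mathcal N(0,hI)$, then $K^\star$ describes exact Bayesian denoising followed by the addition of fresh noise. A first order use of denoising in a Langevin step appears in \cite{Hyvarinen}. No convolution structure is needed here.
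\end{remark}

\begin{example}
The midpoint rule gives $b_1=1$ and $(d_1^{(1)},d_1^{(2)})=(\frac14,\frac\ii4)$. The two conditions of order two in \cite{Bronasco} are
\[
\textstyle\sum b_ia_{ij}-\frac12+\sum b_i-2\sum b_id_i^{(1)}=0,\qquad\sum b_i(d_i^{(m)})^2-\frac12+\sum b_i-2\sum b_id_i^{(1)}=0,
\]
with sums over $i,j,m$. Both read $0-\frac12+1-\frac12=0$.
\end{example}

\subsection{Optimality}

\begin{proposition}\label{prop:necessary}
For an sRK method, let $u_i=\sum_m(\delta_{m1}-d_i^{(m)})^2\in\C$. If the method has order $p$ for the invariant measure, then
\begin{equation}\label{eq:necessary}
\sum_{i=1}^sb_iu_i^{j-1}=\frac1j,\qquad j=1,\dots,p .
\end{equation}
\end{proposition}

\begin{proof}
Let $d=1$, and let $^\dagger$ denote the formal transpose for the Lebesgue measure. By \eqref{eq:oc}, $e^V\A_j^\dagger e^{-V}=0$ for $1\le j\le p$. The left side is a polynomial in $V',V'',\dots$. Every finite jet at a point is the jet of a potential satisfying Assumption \ref{ass}, so this polynomial is zero. We compute its linear part.

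Write $\A_j=\partial^{2j}/j!+\mathcal B_j+\cdots$, where $\mathcal B_j$ is linear in $V$ and the dots have higher degree in $V$. The linear part is then $-V^{(2j)}/j!+\mathcal B_j^\dagger1$. The $a_{ij}$ only enter terms of degree at least two in $V$. Hence, with $Z_i=\sum_md_i^{(m)}\xi^{(m)}$,
\[
\sum_jh^j\mathcal B_j\phi=-h\sum_ib_i\,\E\big[V'(x+\sqrt{2h}Z_i)\,\phi'(x+\sqrt{2h}\,\xi^{(1)})\big].
\]
As a series in $\alpha$ and $\beta$, the transpose of $\phi\mapsto-V'(x+\alpha)\phi'(x+\beta)$ sends $1$ to $V''(x+\alpha-\beta)$. Since $\E(Z_i-\xi^{(1)})^2=u_i$, we obtain
\[
\sum_jh^j\mathcal B_j^\dagger1=h\sum_ib_i\,e^{hu_i\partial^2}V'' .
\]
The linear part is therefore $\big(\sum_ib_iu_i^{j-1}-1/j\big)V^{(2j)}/(j-1)!$.
\end{proof}

For a null noise method, $u_j=(1-\theta_j/2)^2-\theta_j^2/4=1-\theta_j$. Its order is thus exactly the order of its quadrature formula.

\begin{theorem}\label{thm:stages}
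The maximal order for the invariant measure of an $s$-stage stochastic Runge--Kutta method with complex coefficients, implicit or not, is $2s$. It is attained by the explicit method \eqref{eq:intro} with the Gauss--Legendre nodes and weights.
\end{theorem}

\begin{proof}
The Gauss--Legendre formula has order $2s$, so the second claim follows from Theorem \ref{thm:null}. If a method had order $2s+1$, then \eqref{eq:necessary} would give $\sum_ib_iq(u_i)=\int_0^1q(u)\,du$ for all polynomials $q$ of degree at most $2s$. For $q(u)=\prod_i(u-u_i)(u-\bar u_i)$, the sum is zero and the integral is positive.
\end{proof}

The first three optimal methods are listed in Table \ref{tab} of the Appendix.

\section{A real Markov chain of order $2s$}\label{sec:chain}

In this section, $(b_j,\theta_j)$ is the Gauss--Legendre formula and $p=2s$. We have to evaluate $f$ at complex points, and we have to return to $\R^d$ after each step.

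\subsection{Extension of the force}

We call $\tilde f:\C^d\to\C^d$ an \emph{extension} of $f$ if it is globally Lipschitz, $\tilde f(\bar z)=\overline{\tilde f(z)}$, and there are $C$ and $m_0$ such that
\begin{equation}\label{eq:ext}
\Big|\tilde f(x+w)-\sum_{m<2p}\frac1{m!}f^{(m)}(x)(w,\dots,w)\Big|\le C|w|^{2p}(1+|x|+|w|)^{m_0}
\end{equation}
for all $x\in\R^d$ and $w\in\C^d$.

\begin{lemma}\label{lem:ext}
Under Assumption \ref{ass}, each of the following formulas defines an extension.
\begin{enumerate}
\item[(a)] $\tilde f(x+\ii y)=f(x+\ii\,\Pi y)$, provided that $f$ is holomorphic with bounded derivative on the tube $|\Im z|<2\delta$. Here $\Pi$ is the projection onto the ball $|y|\le\delta$.
\item[(b)] $\tilde f(x+\ii y)=\sum_{n=-p}^pL_n(\ii)f(x+ny)$, where the $L_n$ are the Lagrange polynomials of the nodes $-p,\dots,p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both maps are Lipschitz. They commute with conjugation because $f$ is real on $\R^d$ and $\overline{L_n(\ii)}=L_{-n}(\ii)$.

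In case (a), \eqref{eq:ext} follows from Cauchy's estimates if $|w|\le\delta$. If $|w|>\delta$, it follows from the polynomial growth of both terms.

In case (b), write $w=w_1+\ii w_2$ and replace each $f(x+w_1+nw_2)$ by its Taylor polynomial of degree $2p-1$ at $x$. The remainders obey the bound in \eqref{eq:ext}. The Taylor polynomial has degree less than $2p$ in $n$, so the interpolation returns its value at $n=\ii$.
\end{proof}

One evaluation of $\tilde f$ costs one complex evaluation of $f$ in case (a), and $4s+1$ real evaluations in case (b).

\subsection{Removal of the imaginary part}

Let $\xi,\xi',\zeta$ be independent standard Gaussian vectors. We use the null pair
\begin{equation}\label{eq:pair}
\nu=\sqrt h\,(\xi+\ii\xi'),\qquad\mu=\sqrt h\,(\zeta-\ii\xi').
\end{equation}
Then $\nu+\mu=\sqrt h(\xi+\zeta)$ is real, and $\zeta$ does not enter the stages. We can therefore imitate a small imaginary shift by changing the law of $\zeta$. Write $\cos^+=\max(\cos,0)$.

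\medskip
\noindent\textbf{Algorithm 1:} One step of the real chain\\
\textbf{Input:} $x\in\R^d$. \quad\textbf{Output:} $X_1\in\R^d$.
\begin{enumerate}
\item[\texttt{Step 1:}] Draw $\xi$ and $\xi'$, and set $\nu=\sqrt h(\xi+\ii\xi')$.
\item[\texttt{Step 2:}] Compute $\tilde Q=\sum_{j=1}^sb_j\tilde f(x+\theta_j\nu)$ and $y=\sqrt h\,\Im\tilde Q$.
\item[\texttt{Step 3:}] Draw a standard Gaussian vector $z$ and accept it with probability $\cos^+(y\cdot z)$. Repeat until a vector is accepted, and call it $\zeta_y$.
\item[\texttt{Step 4:}] Return $X_1=x+h\Re\tilde Q+\sqrt h\,(\xi+\zeta_y)$.
\end{enumerate}

Step 3 evaluates neither $V$ nor $f$. With $\gamma$ the standard Gaussian density, $\zeta_y$ has density $\gamma(z)\cos^+(y\cdot z)/N(y)$, where $N(y)$ is the acceptance probability.

\begin{lemma}\label{lem:cos}
We have $N(y)\ge1/4$ for all $y\in\R^d$. Let $q$ be a polynomial of degree at most $n$, and let $\|q\|$ be the sum of the moduli of its coefficients. Then
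\[
\Big|\E\,q(\zeta_y)-\tfrac12\E\big[q(\zeta+\ii y)+q(\zeta-\ii y)\big]\Big|\le C_{n,d}\,\|q\|\,|y|^n .
\]
\end{lemma}

\begin{proof}
We have $\cos^+t\ge\frac12(\cos t+\cos^2t)$, $\E\cos(y\cdot\zeta)>0$ and $\E\cos^2(y\cdot\zeta)\ge\frac12$. This gives $N(y)\ge\frac14$.

For $|y|\ge1$, each term in the claimed estimate is bounded separately by the right side. Let $|y|\le1$, and denote the second term by $\hat q$. Completing the square gives
\[
\E[q(\zeta)\cos(y\cdot\zeta)]=e^{-|y|^2/2}\hat q .
\]
The function $\cos^+t-\cos t$ lies in $[0,1]$ and vanishes for $|t|\le\pi/2$, so it is at most $|t|^n$. Hence
\[
N(y)\,\E q(\zeta_y)=e^{-|y|^2/2}\hat q+O(\|q\||y|^n),\qquad N(y)=e^{-|y|^2/2}+O(|y|^n).
\]
We subtract $\hat q$ times the second identity from the first and divide by $N(y)$.
\end{proof}

\begin{theorem}\label{thm:chain}
Under Assumption \ref{ass} and for small $h$, Algorithm 1 defines an ergodic Markov chain on $\R^d$ whose invariant law $\mu^h$ satisfies $\int\phi\,d\mu^h=\int\phi\rho\,dx+O(h^{2s})$ for all $\phi\in C_P^\infty$.
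\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:ergodic} with $\A_j=\A_j^\star$. Since $\tilde f$ is Lipschitz and equals $f$ on $\R^d$, and since $\sum_jb_j=1$, we have uniformly in $x$
\begin{equation}\label{eq:ybound}
|\tilde Q-f(x)|\le C\sqrt h\,(|\xi|+|\xi'|),\qquad|y|\le Ch\,|\xi'| .
\end{equation}

(i) The transition density at $x'$ is
\[
h^{-d/2}\,\E\big[\gamma(z)\cos^+(y\cdot z)/N(y)\big],\qquad z=(x'-x-h\Re\tilde Q)/\sqrt h-\xi .
\]
The integrand is bounded, nonnegative and continuous in $(x,x',\xi,\xi')$. It is positive at $\xi'=0$, where $y=0$. Thus the density is continuous and positive.

(ii) Take $\eta=\xi+\zeta_y$ and $r=h^{-1/2}(\Re\tilde Q-f(x))$. The conditional density of $\zeta_y$ is even and at most $4\gamma$, so $\eta$ is centred and has bounded moments. The bound on $r$ is in \eqref{eq:ybound}.

(iii) Below, $O(\cdot)$ hides a polynomial factor in $|x|$. We expand $\phi(x+\Delta)$ to degree $2p+1$. By (ii), the remainder has expectation $O(h^{p+1})$. It suffices to show that, for $|\alpha|\le2p+1$, the moment $\E\Delta^\alpha$ agrees up to $O(h^{p+1})$ with the formal moment of the increment of \eqref{eq:null}.

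Let $\hat\Delta=\nu+\mu+h\tilde Q$, with the pair \eqref{eq:pair}. Then
\[
\hat\Delta=h\Re\tilde Q+\sqrt h\,\xi+\sqrt h\,(\zeta+\ii y).
\]
We condition on $(\xi,\xi')$ and apply Lemma \ref{lem:cos} with $n=2p+1$ and $q(z)=(h\Re\tilde Q+\sqrt h\,\xi+\sqrt h\,z)^\alpha$. In view of \eqref{eq:ybound},
\[
\E\Delta^\alpha=\Re\E\hat\Delta^\alpha+O(h^{2p+1}).
\]
The substitution $\xi'\mapsto-\xi'$ conjugates $\hat\Delta$, so $\E\hat\Delta^\alpha$ is real. By \eqref{eq:ext}, replacing $\tilde f$ by the Taylor polynomial of $f$ changes $\hat\Delta$ by $O(h^{p+1})$ in every $L^m$. The result is the formal increment of \eqref{eq:null} without its terms of size $p+1$ or more. This proves (iii), and Theorem \ref{thm:null} identifies the operators as $\A_j^\star$. They satisfy \eqref{eq:oc}, and Proposition \ref{prop:ergodic} applies.
\end{proof}

\section{Real coefficients and the barrier $2k$}\label{sec:real}

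We return to Definition \ref{def:srk} and require the coefficients to be real. Null vectors are no longer available, and positivity limits the order.

\begin{proposition}\label{prop:upper}
A real explicit sRK method of depth $k$ has order at most $2k$.
\end{proposition}

\begin{proof}
Take $d=1$, $V=x^2/2$ and $\phi=x^2$. By induction on the rounds,
\[
X_1=P(h)\,x+\sqrt{2h}\sum_mS_m(h)\,\xi^{(m)},
\]
where $P$ and the $S_m$ are real polynomials of degree at most $k$, and $S_1(0)=1$. Therefore
\[
\sum_{j\ge1}h^j\int\A_j\phi\,\rho\,dx=P(h)^2+2h\sum_mS_m(h)^2-1 .
\]
This polynomial has degree at most $2k+1$ and tends to infinity as $h\to+\infty$. It cannot be $O(h^{2k+2})$ at zero.
\end{proof}

To attain the bound, we reproduce $K^\star$ modulo $h^{2k+1}$ with real trees of height at most $k$. An error term of order above $k$ may fail to be the expectation of one such tree. We cancel it through a joint cumulant of several trees, one of which carries more than half of the order.

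\subsection{Trees of bounded height}

\begin{lemma}\label{lem:realize}
Let $\Delta$ be a finite real linear combination of the $F(\tau)$, with trees of height at most $k$. Assume that its bare part is $\sqrt{2h}\sum_m\sigma_m\xi^{(m)}$ with $\sum_m\sigma_m^2=1$. For every integer $N$, there is a real explicit sRK method of depth $k$ whose cumulant series equals that of $\Delta$ modulo $h^{N+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal S_0$ be the real span of the $\sqrt{2h}\,\xi^{(m)}$. Let $\mathcal S_j$ be the real span of $\mathcal S_{j-1}$ and of the expressions $hf(x+g)$ with $g\in\mathcal S_{j-1}$. We claim that $F(\tau)\in\mathcal S_j$ modulo terms of size greater than $N$ whenever $\tau$ has height at most $j$.

This is clear for $j=0$. Let $\tau=[\tau_1,\dots,\tau_n]$, and let $g_1,\dots,g_n\in\mathcal S_{j-1}$ approximate $F(\tau_1),\dots,F(\tau_n)$. Modulo terms of size greater than $N$, the map $t\mapsto hf(x+\sum_it_ig_i)$ is a polynomial on $\R^n$, and its coefficient of $t_1\cdots t_n$ is $F(\tau)$. By interpolation, this coefficient is a finite real combination of values of the polynomial. The claim follows.

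Thus $\Delta$ agrees up to size $N$ with an element of $\mathcal S_k$ that has the same bare part. After an orthogonal change of the $\xi^{(m)}$, this element is the increment of an sRK method. Each $x+g$ with $g\in\mathcal S_{j-1}$ that it uses is a stage of round $j$. The statement on cumulants follows from \eqref{eq:cumulant}.
\end{proof}

\begin{definition}
A multigraph $\Gamma$ with marked vertex $*$ is \emph{admissible} if it has no loop at $*$, the graph $\Gamma-*$ is nonempty and connected, and every black vertex is within distance $k$ of $*$.
\end{definition}

The graphs $B_m$ are admissible. If all trees have height at most $k$, then every graph in \eqref{eq:cumulant} is admissible or is the single loop at $*$. Indeed, a bare tree has only one cross, so it cannot link two other trees. There are finitely many admissible graphs with a given number of edges.

Removing $*$ from a spanning tree of $\Gamma$ leaves trees of black vertices, which we call \emph{branches}. Each branch is rooted at the vertex that was joined to $*$.

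\begin{lemma}\label{lem:branch}
An admissible graph has a spanning tree whose branches have height at most $k$, and in which some branch contains all black vertices or at least $k$ of them.
\end{lemma}

\begin{proof}
Call a spanning tree \emph{low} if its branches have height at most $k$. A breadth-first tree from $*$ is low. Among all branches of low spanning trees, let $T$ have the largest number $t$ of vertices, and fix a low spanning tree containing it. Suppose that $t<k$ and that $T$ misses a black vertex. Then some edge $e$ joins $T$ to another branch $T'$, and $U=T\cup T'\cup\{e\}$ is a tree.

Let $v_1,\dots,v_m$ be the path in $U$ from the root of $T$ to the root of $T'$, and let $e=v_av_{a+1}$. Deleting the edges of this path splits $U$ into trees $U_j$ rooted at $v_j$. Let $g_j\ge1$ be the height of $U_j$. For $0\le j\le m$, let $L_j$ be the subtree of $U$ spanned by $U_1,\dots,U_j$ and rooted at $v_1$. Let $R_j$ be the subtree spanned by $U_{j+1},\dots,U_m$ and rooted at $v_m$. Their heights are
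\[
\max_{n\le j}(n-1+g_n)\qquad\text{and}\qquad\max_{n>j}(m-n+g_n),
\]
and an empty tree is ignored. Replacing $(T,T')=(L_a,R_a)$ by $(L_j,R_j)$ gives another spanning tree of the graph.

The tree $L_{a+1}$ has more than $t$ vertices, and $R_{a+1}$ has height at most $k$. By the choice of $T$, the height of $L_{a+1}$ exceeds $k$. Since that of $L_a$ does not,
\[
a+g_{a+1}\ge k+1 .
\]
Let $a'\le a$ be the least index such that $R_{a'}$ has height at most $k$. The pair $(L_{a'},R_{a'})$ gives a low spanning tree, so $R_{a'}$ has at most $t$ vertices. In particular $a'\ge1$, since $R_0=U$. By the minimality of $a'$,
\[
m-a'+g_{a'}\ge k+1 .
\]
Now $T=L_a$ contains $U_{a'}$, so it has at least $a-1+g_{a'}$ vertices. The tree $R_{a'}$ contains $U_{a+1}$, so it has at least $m-a'-1+g_{a+1}$ vertices. Adding these two counts gives $2t\ge2k$, a contradiction.
\end{proof}

\subsection{Methods of optimal depth}

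\begin{theorem}\label{thm:depth}
The maximal order for the invariant measure of an explicit stochastic Runge--Kutta method with real coefficients and depth $k$ is $2k$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}. By Theorem \ref{thm:null} and Lemma \ref{lem:realize}, it remains to find a combination $\Delta$ as in that lemma whose cumulant series is $K^\star$ modulo $h^{2k+1}$. Let $\mathcal G$ be the finite set of admissible graphs with $2\le|\Gamma|\le2k$, up to isomorphism.

Step 1) We cut each $\Gamma\in\mathcal G$ into trees. Take the spanning tree of Lemma \ref{lem:branch}. Give each remaining edge a colour of its own, used for no other edge of any graph, and replace the edge by two crosses of this colour attached to its ends. A cross attached to $*$ becomes a bare tree. We obtain grafted trees $\tau_0,\dots,\tau_r$ of height at most $k$, where $\tau_0$ comes from the branch singled out by the lemma. Their sizes add up to $|\Gamma|$. Their only pairing is connected and gives back $\Gamma$. We claim that
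\begin{equation}\label{eq:half}
2|\tau_0|>|\Gamma| .
\end{equation}
If $\tau_0$ contains all black vertices, then $\tau_1,\dots,\tau_r$ are bare and are paired with crosses of $\tau_0$. In this case $|\tau_0|\ge1+r/2$ and $|\Gamma|-|\tau_0|=r/2$. Otherwise, $\tau_0$ has at least $k$ black vertices and at least one cross, so $|\tau_0|>k\ge|\Gamma|/2$.

Step 2) For real parameters $c_\Gamma$ and $\epsilon>0$, let
\[
\Delta_\Gamma=c_\Gamma F(\tau_0)+\epsilon\sum_{j=1}^rF(\tau_j),
\]
and expand its cumulant series $K_\Gamma$ by \eqref{eq:cumulant}. Terms that do not use $\tau_0$ are independent of $c_\Gamma$. Terms that use $\tau_0$ at least twice have more than $|\Gamma|$ edges, by \eqref{eq:half}.

Consider a term that uses $\tau_0$ once. Each colour must occur an even number of times in it. Hence two of the trees that share a colour are used with multiplicities of the same parity. Since the colours connect $\tau_0,\dots,\tau_r$, all multiplicities are odd. The term thus has more than $|\Gamma|$ edges, unless every $\tau_j$ is used once, in which case its graph is $\Gamma$. Consequently,
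\begin{equation}\label{eq:triangular}
K_\Gamma=(\text{terms free of }c_\Gamma)+\kappa_\Gamma c_\Gamma[\Gamma]+(\text{terms with more than }|\Gamma|\text{ edges}),
\end{equation}
where $\kappa_\Gamma$ is $\pm\epsilon^r$ times a power of two.

None of the $\tau_j$ is a single black vertex without crosses. So the part of $K_\Gamma$ with one edge is $n_\Gamma\epsilon^2h\,\lambda\cdot\lambda$, where $n_\Gamma$ is the number of bare trees among the $\tau_j$.

Step 3) Choose $\epsilon,\sigma>0$ with $\sigma^2+\epsilon^2\sum_\Gamma n_\Gamma=1$. With one more Gaussian vector $\xi^{(0)}$, set
\[
\Delta=hf(x)+\sigma\sqrt{2h}\,\xi^{(0)}+\sum_{\Gamma\in\mathcal G}\Delta_\Gamma .
\]
The bare part is normalized as in Lemma \ref{lem:realize}. The summands are independent, so their cumulant series add up. Modulo $h^{2k+1}$,
\[
K=h\,\lambda\cdot\lambda-[B_1]+\sum_{\Gamma\in\mathcal G}\big(\kappa_\Gamma c_\Gamma+P_\Gamma\big)[\Gamma].
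\]
By \eqref{eq:triangular}, $P_\Gamma$ is a real polynomial in the $c_{\Gamma'}$ with $|\Gamma'|<|\Gamma|$. By induction on $|\Gamma|$, we choose the $c_\Gamma$ so that the coefficient of $[\Gamma]$ is $-1/m!$ if $\Gamma=B_m$ and zero otherwise. Then $K=K^\star$ modulo $h^{2k+1}$, by \eqref{eq:Kgraphs}.
\end{proof}

By Proposition \ref{prop:ergodic}, these methods are ergodic for small $h$ and their bias is $O(h^{2k})$. Order $p$ thus requires exactly $\lceil p/2\rceil$ sequential rounds with real coefficients. With complex coefficients it requires exactly $\lceil p/2\rceil$ stages, and one round is enough.

\section{Manifolds and variable diffusion}\label{sec:manifold}

The proof of Theorem \ref{thm:null} does not depend on the linear structure of $\R^d$. The result of this section concerns the order conditions only: we do not construct a real chain in this setting.

Let $\mathcal M$ be a manifold without boundary, with a smooth positive measure $\rho$ and smooth vector fields $E_1,\dots,E_n$. Let $f^a$ be the divergence of $E_a$ with respect to $\rho$. The operators $T_a=E_a+f^a$ then satisfy $\int T_ag\,d\rho=0$ for all compactly supported smooth $g$. Let $\varphi_w$ be the time-one flow of $\sum_aw_aE_a$. Let $\Psi(y,w)\in\mathcal M$ be smooth near $\mathcal M\times\{0\}\subset\mathcal M\times\R^n$, with $\Psi(y,0)=y$. For a null pair in $\C^n$, consider the method, understood through its Taylor expansion,
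\begin{equation}\label{eq:general}
X_1=\Psi\Big(\varphi_\nu(x),\;\mu+h\sum_{j=1}^sb_jf\big(\varphi_{\theta_j\nu}(x)\big)\Big).
\end{equation}

\begin{theorem}\label{thm:general}
Let the quadrature formula have order $p$. Then, for $1\le j\le p$, the method \eqref{eq:general} satisfies
\[
\A_j\phi=\frac1{j!}\sum_{a_1,\dots,a_j}T_{a_1}\cdots T_{a_j}\,\Phi_{a_1\dots a_j},\qquad\Phi_{a_1\dots a_j}(y)=\partial_{w_{a_1}}\cdots\partial_{w_{a_j}}\phi(\Psi(y,w))\big|_{w=0}.
\]
In particular, $\int\A_j\phi\,d\rho=0$ for all compactly supported smooth $\phi$.
\end{theorem}

\begin{proof}
Let $Q(w)=\sum_jb_jf(\varphi_{\theta_jw}(x))$. By Lemma \ref{lem:shift},
\[
\E\phi(X_1)=\E\big[e^{\nu\cdot Q(\nu)}\phi(\Psi(\varphi_\nu(x),\mu))\big].
\]
Up to degree $p$ in $w$, the series $w\cdot Q(w)$ agrees with $J(w)=\int_0^1w\cdot f(\varphi_{\theta w}(x))\,d\theta$. Solving $\partial_tg=(w\cdot T)g$ along characteristics gives the identity of power series
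\[
e^{J(w)}g(\varphi_w(x))=\sum_{m\ge0}\frac1{m!}(w\cdot T)^mg(x).
\]
We expand in $\mu$, apply this identity with $g=\Phi_{a_1\dots a_j}$, and conclude by \eqref{eq:wick}.
\end{proof}

For $\Psi(y,w)=\varphi_w(y)$, we get $\A_1=\sum_a(E_a^2+f^aE_a)$, and \eqref{eq:general} is a frozen-flow method of the type studied in \cite{BM}, with complex coefficients. That paper counts $40$ conditions at order three. With two Gauss nodes, Theorem \ref{thm:general} gives the criterion for order four.

For $\mathcal M=\R^d$, $E_a=\partial_a$ and $\Psi(y,w)=y+D(y)w$ with $D$ symmetric, we get $\A_1\phi=\rho^{-1}\operatorname{div}(\rho D\nabla\phi)$. This is the generator considered in \cite{BLPV}. The conditions of order $2s$ then hold with $s$ evaluations of $\nabla V$, one evaluation of $D$, and none of $\operatorname{div}D$.

\appendix
\section{Optimal null noise methods up to order six}

\begin{table}[h]
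\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$ & order & $\theta_j$ & $b_j$ & $\varepsilon_{2s}$\\
\hline\hline
$1$ & $2$ & $\frac12$ & $1$ & $\frac14$\\
\hline
$2$ & $4$ & $\frac12-\frac{\sqrt3}6,\ \frac12+\frac{\sqrt3}6$ & $\frac12,\ \frac12$ & $\frac1{36}$\\
\hline
$3$ & $6$ & $\frac12-\frac{\sqrt{15}}{10},\ \frac12,\ \frac12+\frac{\sqrt{15}}{10}$ & $\frac5{18},\ \frac49,\ \frac5{18}$ & $\frac1{400}$\\
\hline
\end{tabular}
\caption{Coefficients for \eqref{eq:intro} and Algorithm 1, with the error constant of \eqref{eq:error}.}
\label{tab}
\end{table}

\end{document}
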